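\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\setlist[enumerate,1]{label=(\arabic*)}

\begin{document}

\title[The converse of Carleman's criterion]{A sharp Tauberian condition for the converse of Carleman's criterion, and the log-L\'evy moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

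\begin{abstract}
Patie and Vaidyanathan showed that Carleman's criterion is necessary for determinacy in the Stieltjes moment problem under three assumptions on the moment transform. We replace these by the boundedness of one explicit integral, whose integrand eventually vanishes in their setting, and we give a criterion for indeterminacy that needs no side condition. Boundedness cannot be relaxed to any rate of growth, and neither of their two main assumptions suffices alone. The proofs rest on a Krein type criterion that allows gaps and singular measures. As an application we find the time at which $e^{Y_t}$ becomes indeterminate, for every L\'evy process $Y$ with all positive exponential moments, and we solve the moment problem for every Berg-Urbanik semigroup at every time. We also show that Lin's conjecture on infinitely divisible moment sequences holds for such processes at all times but at most one, and that it can fail at that time.
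\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $\nu$ be a probability measure on $[0,\infty)$, with unbounded support, whose moment transform
\[
\M_\nu(z)=\int_0^\infty x^z\,\nu(dx)
\]
converges for $\Re z>0$. We call $\nu$ moment determinate if no other measure on $[0,\infty)$ has the same moments of orders $0,1,2,\dots$, and moment indeterminate otherwise. Background can be found in \cite{schmudgen,lin-survey}. The symbols $\int^\infty$ and $\sum^\infty$ denote integrals and sums over a neighborhood of infinity.

\subsection{A Tauberian remainder, and the converse of Carleman's criterion}

By Carleman's criterion, $\nu$ is determinate when the \emph{Carleman series} $\sum^\infty\M_\nu(n)^{-1/2n}$ diverges. The converse is false in general. It holds when $\nu$ has a density which is eventually log-concave as a function of $\log x$, see Pakes \cite{pakes}. Patie and Vaidyanathan \cite{pv1}, building on the Tauberian theory of \cite{bks}, found a converse whose hypotheses involve only $\M_\nu$. Put, for $u>0$ and $\xi\in\R$,
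\[
K(u)=\log\M_\nu(u),\qquad \eta^2(u)=K''(u),\qquad
\varphi_u(\xi)=e^{-i\xi K'(u)/\eta(u)}\,\frac{\M_\nu(u+i\xi/\eta(u))}{\M_\nu(u)}.
\]
Their two main assumptions, in which we read $u$ as a real variable as in \cite{bks}, are these.
\begin{enumerate}[label=(\alph*)]
\item $\M_\nu(u)\sim e^{G(u)}$ as $u\to\infty$, with $G$ \emph{asymptotically parabolic}: $G''$ is continuous and positive, and $G''(u+wG''(u)^{-1/2})\sim G''(u)$ locally uniformly in $w\in\R$.
\item For large $u$, the functions $|\varphi_u|$ have a common integrable majorant.
\end{enumerate}
Under (a) and (b), \cite[Theorem 1.1]{pv1} asserts that $\nu$ is indeterminate if $\int^\infty(uG'-G)G''e^{-G'/2}du<\infty$. It also asserts that Carleman's criterion is necessary if, in addition, $\lim_{u\to\infty} ue^{-G'(u)/2}<\infty$.

In place of these assumptions we use a quantity defined for every $\nu$. Let
\[
I(u)=\int_\R\frac{|\varphi_u(\xi)|^2}{\sqrt{1+\xi^2}}\,d\xi\in(0,\infty],\qquad
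\B=\Big\{u\ge1:\ \int_\R\big|\varphi_u(\xi)-e^{-\xi^2/2}\big|\,d\xi>1\Big\},
\]
and define the \emph{remainder}
\[
\D(u)=\int_{\B\cap[1,u]}\min\big(\eta^2(w),\,\eta^3(w)I(w)\big)\,dw .
\]
Throughout, $\cc$ denotes a sufficiently large absolute constant, which may differ between statements.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every $\nu$,
\[
\int^\infty(uK'(u)-K(u))K''(u)\,e^{-\frac{K'(u)}2+\cc\D(u)}\,du<\infty\implies\nu\text{ is moment indeterminate}.
\]
\item If $\D$ is bounded, then
\begin{align*}
\nu\text{ is moment determinate}
&\iff\int^\infty(uK'(u)-K(u))K''(u)e^{-\frac{K'(u)}2}du=\infty\\
&\iff\int^\infty e^{-\frac{K'(u)}2}du=\infty
\iff\sum^\infty\M_\nu(n)^{-\frac1{2n}}=\infty .
\end{align*}
The function $\D$ is bounded whenever
\begin{equation}\label{eq:T}
\int^\infty\eta^3(u)I(u)\,du<\infty .
\end{equation}
It is also bounded whenever \textup{(a)} and \textup{(b)} hold, and then $K$ may be replaced by $G$ above.
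\item If $\D(u)=o(K'(u))$ and $\liminf_{n\to\infty}\frac{\log\M_\nu(n)}{n\log n}>2$, then $\nu$ is moment indeterminate.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:pf-main}. Item (2) contains both parts of \cite[Theorem 1.1]{pv1}, without the limit assumption. Removing that assumption is elementary, and the real gain is \eqref{eq:T}, which requires no regularity of $K$ and no integrability of $\varphi_u$. Splitting the integral defining $I$ at $|\xi|=\|\varphi_u\|_2^2$ gives
\begin{equation}\label{eq:Ilog}
I(u)\le C\log\big(2+\|\varphi_u\|_2^2\big).
\end{equation}
So, under (b), assumption (a) can be replaced by $\int^\infty\eta^3du<\infty$. When $\eta^2(u)=O(1/u)$, as for $\M_\nu(u)=\Gamma(u+1)^t$, assumption (a) can be dropped and (b) weakened to $\|\varphi_u\|_2\le\exp(u^\alpha)$ for some $\alpha<1/2$ and all large $u$.

It is natural to hope that (b) alone makes Carleman's criterion necessary. The next result, proved in Section \ref{sec:pf-sharp}, disproves this. It also shows that the boundedness of $\D$ and both exponents in \eqref{eq:T} are sharp.

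\begin{theorem}\label{thm:sharp}
Let $\lambda$ be a positive function with $\lambda(u)\to\infty$ as $u\to\infty$. There are two absolutely continuous, moment determinate measures, each with a convergent Carleman series and with $\D(u)=o(\lambda(u))$, such that
\begin{enumerate}
\item the first satisfies \textup{(b)}, and $\int^\infty\eta^qI\,du<\infty$ for all $q>3$;
\item the second satisfies \textup{(a)}, and $\int^\infty\eta^3I^q\,du<\infty$ for all $0\le q<1$.
\end{enumerate}
\end{theorem}

\subsection{A Krein type criterion for measures with gaps or without a density}

The argument of \cite{pv1} finds the asymptotics of the density and then applies Krein's criterion. Under \eqref{eq:T} we have no lower bound on a density, so a substitute is needed. Let $\mu$ be the image of $\nu|_{(0,\infty)}$ under $x\mapsto\log x$. For a probability measure $Q$ carried by an interval of length $2d$, put
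\[
\mathcal E(Q,d)=d\iint\log\frac{6d}{|s-s'|}\,Q(ds)Q(ds'),
\]
and note that $\mathcal E(Q,d)\ge d$.

\begin{theorem}\label{thm:krein}
Let $W:\R\to[0,\infty)$ be non-decreasing and let $\ell:[0,\infty)\to[0,1]$ be measurable. Suppose that, for almost every $y$ with $\ell(y)<1$, one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the density of the absolutely continuous part of $\mu$ is at least $e^{-W(y)}$ at $y$;
\item there are $d>0$ and a probability measure $Q(ds)\le e^{W(s)}\mu(ds)$, carried by $[y-d,y+d]$, with $\mathcal E(Q,d)\le\ell(y)$.
\end{enumerate}
Then
\begin{equation}\label{eq:krein}
\int^\infty(W(y)+y)\exp\Big(-\frac y2+\cc\int_0^y\ell\Big)dy<\infty\implies\nu\text{ is moment indeterminate}.
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:pf-krein}. The case $\ell=0$ is Krein's criterion for a density with a monotone minorant. The idea that small gaps of sufficient capacity barely affect harmonic measure comes from the theory of Denjoy domains \cite{benedicks,ct,andrievskii}. Harmonic measure of such domains is applied to polynomial approximation in \cite{bs}, and a related energy condition appears in Poltoratski's type theorem \cite{poltoratski}. We prove the estimate we need directly, by Carleman's method of differential inequalities, for which see \cite{gm}.

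\section{Applications}

\subsection{The log-L\'evy moment problem}

Let $Y$ be a real L\'evy process with $\E[e^{uY_t}]=e^{t\Psi(u)}<\infty$ for all $u,t\ge0$. The log-L\'evy moment problem of \cite{pv1} is to decide for which $t$ the law of $e^{Y_t}$ is determinate. Berg \cite{berg} found the threshold $t=2$ for the moments $(n!)^t$. Processes with a Gaussian part, and the exponent $u\log(u+1)$, are treated in \cite{pv1}. Simon \cite{simon} proved that Carleman's criterion is necessary when $Y_1$ is self-decomposable with a spectral function that is not integrable at $0-$. We impose no such condition. Laws with bounded support, which are determinate, are allowed in this section. Set
\[
\gamma=\liminf_{u\to\infty}\frac{\Psi(u)}{u\log u}\in[0,\infty],\qquad\T=\frac2\gamma\in[0,\infty].
\]

\begin{theorem}\label{thm:levy}
\begin{enumerate}
\item Both $e^{Y_t}$ and $e^{tY_1}$ are moment determinate for $0<t<\T$ and moment indeterminate for $t>\T$.
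\item If $\int^\infty\Psi''(u)^2du<\infty$ then, for every $t>0$,
\[
e^{Y_t}\text{ is determinate}\iff e^{tY_1}\text{ is determinate}\iff\int^\infty e^{-t\Psi'(u)/2}du=\infty .
\]
\item There is a spectrally negative $Y$, with $\T=1$ and $\int^\infty\Psi''(u)^qdu<\infty$ for all $q>2$, such that $e^{Y_1}$ is determinate although its Carleman series converges.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:pf-levy}. Thus Carleman's criterion decides the problem at every $t\ne\T$. At $t=\T$ it does so if $\Psi''$ is square integrable at infinity, and the exponent $2$ is optimal. For the remaining processes at $t=\T$ we have only a sufficient condition for indeterminacy, Proposition \ref{prop:ID}, and not a characterization. Positive jumps force $\T=0$. An analogous fact for reciprocals of exponential functionals was recently proved by Minchev \cite{minchev}.

\subsection{Lin's conjecture and the Berg-Urbanik semigroups}

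Lin \cite{lin-catalan} conjectured, in the language of infinitely divisible moment sequences, that $e^{Y_t}$ is determinate if and only if $e^{tY_1}$ is. Special cases are proved in \cite{pv2,simon}.

\begin{corollary}\label{cor:lin}
Lin's conjecture holds for every $t\ne\T$. However, for each positive $t\neq1$ there is a spectrally negative $Y$ for which exactly one of $e^{Y_t}$ and $e^{tY_1}$ is determinate.
\end{corollary}

In these examples $\T=t$. For $t>1$ they therefore also refute the version of the conjecture in \cite{simon}, where $e^{Y_1}$ is assumed determinate.

For each Bernstein function $\phi\not\equiv0$ there is a L\'evy process $Y$, with no positive jumps and no Gaussian part, such that $e^{\Psi(n)}=\phi(1)\cdots\phi(n)$, see \cite{berg,pv2}. The laws of $e^{Y_t}$ form the Berg-Urbanik semigroup of $\phi$. Bounds on its threshold are given in \cite{pv2}, and the self-decomposable case is treated in \cite{simon}.

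\begin{corollary}\label{cor:BU}
For every Bernstein function $\phi\not\equiv0$ and every $t>0$,
\[
e^{Y_t}\text{ is determinate}\iff e^{tY_1}\text{ is determinate}\iff\sum^\infty\phi(n)^{-t/2}=\infty .
\]
\end{corollary}

Both corollaries are proved in Section \ref{sec:pf-cor}.

\section{Proofs}

We write $c,C$ for positive absolute constants that may change from line to line, and $\asymp$ for comparability up to such constants. Constants $C_\nu$ may depend on the measures involved. The Esscher transform
\[
P_u(ds)=e^{us-K(u)}\mu(ds),\qquad u>0,
\]
has mean $K'(u)$ and variance $\eta^2(u)$, and $\varphi_u$ is its characteristic function after standardization. Since the support of $\nu$ is unbounded, $K'$ increases to infinity. The Legendre transform $K_*(y)=\sup_{u>0}(uy-K(u))$ is finite, non-negative and non-decreasing, and $K_*(y)/y\to\infty$ as $y\to\infty$. Moreover,
\begin{equation}\label{eq:esscher}
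K_*(K'(u))=uK'(u)-K(u),\qquad P_u(ds)\le e^{K_*(s)}\mu(ds).
\end{equation}
Writing $(1+\xi^2)^{-1/2}=\int_0^\infty(\pi t)^{-1/2}e^{-t(1+\xi^2)}dt$ gives, for every probability measure $Q$,
\begin{equation}\label{eq:kernel}
\int_\R\frac{|\widehat Q(\xi)|^2}{\sqrt{1+\xi^2}}\,d\xi=\iint \mathsf k(s-s')\,Q(ds)Q(ds'),\qquad \mathsf k(x)=\int_0^\infty e^{-t-\frac{x^2}{4t}}\frac{dt}t.
\end{equation}
Here $\mathsf k>0$, and $\mathsf k(x)\asymp\log(6/|x|)$ for $|x|\le4$. The next two lemmas are classical in substance, see \cite{koosis}.

\begin{lemma}\label{lem:equiv}
The quantities $\sum^\infty\M_\nu(n)^{-1/2n}$, $\int^\infty e^{-K'(u)/2}du$ and $\int^\infty K_*(y)e^{-y/2}dy$ are all finite or all infinite.
\end{lemma}

\begin{proof}
Since $K(n)\le nK'(n)$, we have $\M_\nu(n)^{-1/2n}\ge e^{-K'(n)/2}$. Conversely, $\M_\nu(n)^{-1/2n}=(a_1\cdots a_n)^{1/n}$ with $a_j=(\M_\nu(j-1)/\M_\nu(j))^{1/2}$, and $a_j\le e^{-K'(j-1)/2}$ for $j\ge2$. Carleman's inequality $\sum(a_1\cdots a_n)^{1/n}\le e\sum a_n$ now gives the first equivalence. For the second, let $y_1=K'(1)$. As $K_*'$ is the inverse of $K'$, Tonelli's theorem gives
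\[
\int_{y_1}^\infty(K_*(y)-K_*(y_1))e^{-\frac y2}dy=2\int_{y_1}^\infty K_*'(y)e^{-\frac y2}dy=4e^{-\frac{y_1}2}+4\int_1^\infty e^{-\frac{K'(u)}2}du.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dual}
Suppose that $|p(0)|\le C_\nu$ for all real polynomials $p$ with
\begin{equation}\label{eq:norm}
\int_{[1,\infty)}|p(x)|\,x^{-1}\nu(dx)\le1 .
\end{equation}
Then $\nu$ is moment indeterminate.
\end{lemma}

\begin{proof}
By the Hahn-Banach theorem there is a bounded real $g$, vanishing on $[0,1)$, with $p(0)=\int pg\,x^{-1}d\nu$ for all $p$. Taking $p=1$ shows that $g\nu\ne0$, and taking $p=x^{n+1}$ shows that all moments of $g\nu$ vanish. Hence $(1+g/\|g\|_\infty)\nu$ is another measure with the moments of $\nu$.
\end{proof}

The following estimate of harmonic measure is the main tool for indeterminacy.

\begin{proposition}\label{prop:hm}
Let $n\ge1$ be an integer, let $E\subset[0,\infty)$ be closed, and let $\ell:[0,n]\to[0,1]$ be measurable. Suppose that, for almost every $y$ with $\ell(y)<1$, either $y$ is interior to $E$, or some set $E\cap[y-d,y+d]$ carries a probability measure $Q$ with $\mathcal E(Q,d)\le\ell(y)$. Let $h:\{|z|<e^n\}\to[0,1]$ be continuous, zero on $e^E=\{e^s:s\in E\}$, and harmonic elsewhere. Then
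\[
h(0)\le C\exp\Big(-\frac n2+C\int_0^n\ell\Big).
\]
\end{proposition}

\begin{proof}
Fix $\epsilon\in(0,1)$ and replace $\ell$ by $\max(\ell,\epsilon)$. It suffices to bound $(h(0)-\epsilon)^+$ and then let $\epsilon\to0$. The function $v(y,\theta)=(h(e^{y+i\theta})-\epsilon)^+$ is subharmonic and locally Lipschitz, and $f(y)=v(y,0)$ vanishes on $E$. All intervals $J$ below lie in $[0,n-1]$ and have length $|J|\le1$. Let $\|\cdot\|_J$ be the $L^2$ norm on the square $J\times[0,|J|]$, and let $v_J$ be the mean of $v$ on this square. The Poincar\'e and trace inequalities read
\begin{equation}\label{eq:poincare}
\|v-v_J\|_J^2\le C|J|^2\|\nabla v\|_J^2,\qquad\int_J(f-v_J)^2\le C|J|\,\|\nabla v\|_J^2 .
\end{equation}

\emph{Step 1: a local inequality.} If $J=[y-d,y+d]$ and $Q$ are as in the hypothesis, then $d\le\ell(y)$, and we claim that
\begin{equation}\label{eq:local}
\int_Jf^2\le C\ell(y)\|\nabla v\|_J^2 .
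\end{equation}
Rescale $J$ to $[-1,1]$. Extend $v-v_J$ from the square to a compactly supported Lipschitz function $g$ on $\R^2$ with $\|g\|_{H^1}\le C\|\nabla v\|_J$. Since $g=-v_J$ on the support of $Q$, Parseval's formula (after mollifying $g$) and the Cauchy-Schwarz inequality give
\[
v_J^2=\Big|\int g\,dQ\Big|^2\le C\|g\|_{H^1}^2\iint\frac{|\widehat Q(\xi)|^2}{1+\xi^2+\zeta^2}\,d\zeta\,d\xi\le C\|\nabla v\|_J^2\int\frac{|\widehat Q(\xi)|^2}{\sqrt{1+\xi^2}}\,d\xi .
\]
By \eqref{eq:kernel}, in the original scale this says $d\,v_J^2\le C\mathcal E(Q,d)\|\nabla v\|_J^2$. Now \eqref{eq:poincare} gives \eqref{eq:local}. If $y$ is interior to $E$, then \eqref{eq:local} holds trivially for some $d\le\ell(y)$.

\emph{Step 2: good intervals.} Call $J$ \emph{good} if $\int_J\ell\le|J|^2/16$. For good $J$ we claim that
\begin{equation}\label{eq:good}
\|v\|_J^2\le C|J|^2\|\nabla v\|_J^2,\qquad\int_Jf^2\le C|J|\,\|\nabla v\|_J^2 .
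\end{equation}
The points of the middle half of $J$ at which $\ell\le|J|/4$ form a set of measure at least $|J|/4$, and their intervals from Step 1 lie in $J$. By Vitali's covering lemma, some disjoint family of these intervals has a union $U$ with $|U|\ge|J|/20$. Summing \eqref{eq:local} gives $\int_Uf^2\le C|J|\|\nabla v\|_J^2$. Since $|U|v_J^2\le2\int_Uf^2+2\int_J(f-v_J)^2$, we get $v_J^2\le C\|\nabla v\|_J^2$. Then \eqref{eq:good} follows from \eqref{eq:poincare}.

\emph{Step 3: growth across a good interval.} Let $\Phi(y)=\frac12\int_0^{2\pi}v^2d\theta$. This function is convex and non-decreasing, and it lies between $\pi((h(0)-\epsilon)^+)^2$ and $\pi$. Its right derivative $\Phi'$ equals $\int_0^{2\pi}vv_y\,d\theta$ almost everywhere. Since $\Delta(v^2/2)\ge|\nabla v|^2$ as distributions,
\begin{equation}\label{eq:dirichlet}
\Phi'(b)-\Phi'(a)\ge\int_a^b\!\!\int_0^{2\pi}|\nabla v|^2\,d\theta\,dy .
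\end{equation}
Let $J=[a,b]$ be good and let $c_1>0$ be small. Define $\kappa\in(0,\frac12)$ and $\beta$ by $\beta=\kappa\tan\pi\kappa=c_1/|J|$. Then $\kappa^2\le\beta$ and $\frac12-\kappa\le\frac1\pi\cot\pi\kappa\le|J|/c_1$. The function $w(\theta)=\kappa\tan(\kappa(\pi-\theta))$ satisfies $w'+w^2=-\kappa^2$ and $|w|\le w(0)=-w(2\pi)=\beta$ on $[0,2\pi]$. An integration by parts gives, for almost every $y$,
\[
\int_0^{2\pi}|\nabla v|^2d\theta-2\kappa\Phi'=\int_0^{2\pi}\big[(v_y-\kappa v)^2+(v_\theta-wv)^2\big]d\theta-2\beta f^2 .
\]
Integrate over $J$ and keep only $0\le\theta\le|J|$ on the right. The right side is then at least
\[
\tfrac12\|\nabla v\|_J^2-(\kappa^2+\beta^2)\|v\|_J^2-2\beta\int_Jf^2 .
\]
By \eqref{eq:good}, this is non-negative if $c_1$ is a small absolute constant. So \eqref{eq:dirichlet} gives
\begin{equation}\label{eq:growth}
\Phi'(b)\ge(1+2\kappa|J|)\Phi'(a)\ge e^{|J|-C|J|^2}\Phi'(a).
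\end{equation}

\emph{Step 4: summation.} Let $0\le k\le n-2$ be an integer. If $[k,k+1]$ is good, subdivide it by bisecting any interval both of whose halves are good. The process stops, because good intervals have length at least $16\epsilon$. Each final interval $J$ is good and has a half that is not, so $|J|^2\le64\int_J\ell$. By \eqref{eq:growth},
\[
\Phi'(k+1)\ge\Phi'(k)\exp\Big(1-C\int_k^{k+1}\ell\Big).
\]
With $C\ge16$ this also holds when $[k,k+1]$ is not good, since $\Phi'$ is non-decreasing.

If no $[k,k+1]$ is good, then $\int_0^n\ell\ge(n-1)/16$ and the proposition is trivial. Otherwise let $[k,k+1]$ be the first good one, so that $k\le16\int_0^n\ell$. From $v^2\le2f^2+4\pi\int_0^{2\pi}v_\theta^2d\theta$, \eqref{eq:good} and \eqref{eq:dirichlet} we get $\Phi(k)\le C\Phi'(k+1)$. By convexity $\Phi'(n-1)\le\pi$. Hence $\Phi(k)\le C\exp(-n+C\int_0^n\ell)$, as required.
\end{proof}

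In the opposite direction, a long stretch of gaps can force determinacy. All our counterexamples use the following result.

\begin{proposition}\label{prop:det}
There is an absolute constant $c_0\in(0,\frac1{10})$ with the following property. Suppose that along a sequence $N\to\infty$ there are $\epsilon\in(0,1]$ and $\delta,\rho>0$, depending on $N$, such that, with $\Lambda=\delta\log(\delta/\rho)$,
\begin{gather}
K_*(4N+3)\ge\epsilon e^{2N},\label{eq:d1}\\
\mu\big(\{y\in[N,2N+1]:\dist(y,\delta\Z)>\rho\}\big)\le\exp(-e^N),\label{eq:d2}\\
\exp(-e^{N/2})\le\rho\le c_0\delta,\qquad\Lambda\le1,\qquad\epsilon\,e^{c_0\Lambda N}\to\infty.\label{eq:d3}
\end{gather}
Then $\nu$ is moment determinate.
\end{proposition}

\begin{proof}
\emph{Step 1: a barrier.} Let $\kappa=\frac12-c_0\Lambda\in[\frac14,\frac12]$, note that $\delta\le1$, and put
\[
b(z)=\delta\sum_{j\in\Z}e^{\kappa j\delta}\log|1-ze^{-j\delta}|,\qquad\Delta_j=\{z:|ze^{-j\delta}-1|\le3\rho\}.
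\]
The function $b$ is harmonic away from $0$ and the points $e^{j\delta}$, and $b(e^\delta z)=e^{\kappa\delta}b(z)$. Reducing to $1\le|z|\le e$ and estimating termwise, we find
\begin{equation}\label{eq:b}
b(z)\le C_1|z|^\kappa\ \text{ for all }z,\qquad b(z)\ge c|z|^\kappa\ \text{ for }\Re z\le0,
\end{equation}
with $C_1$ absolute. We claim that $b\le0$ on every $\Delta_j$ if $c_0$ is small. It suffices to treat $\Delta_0$.

The function $g(s)=e^{\kappa s}\log|1-e^{-s}|$ has the classical integral $\int_\R g=\frac\pi\kappa\cot\pi\kappa$. Also $|g''(s)|\le Cs^{-2}$, and $g(s)=\log|s|+O(1)$ for $|s|\le\frac12$. The midpoint rule therefore gives
\[
\delta\sum_{j\ne0}g(j\delta)=\int_{|s|>\delta/2}g+O(\delta)=\frac\pi\kappa\cot\pi\kappa-\delta\log\delta+O(\delta).
\]
Next, $1-ze^{-s}=(1-e^{-s})(1-a)$ with $a=\frac{z-1}{e^s-1}$, and $\log|1-a|\le-\Re a+|a|^2/2$. Pairing $j$ with $-j$ in the first sum below, we have
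\[
\delta\sum_{j\ne0}\frac{e^{\kappa j\delta}}{e^{j\delta}-1}=O(1),\qquad\delta\sum_{j\ne0}\frac{e^{\kappa j\delta}}{(e^{j\delta}-1)^2}=O(1/\delta).
\]
So for $z\in\Delta_0$ the terms of $b(z)$ with $j\ne0$ exceed their value at $z=1$ by at most $C\delta$ in total. The term $j=0$ is at most $\delta\log3\rho$. Thus on $\Delta_0$
\[
b\le\frac\pi\kappa\cot\pi\kappa-\Lambda+C\delta\le\Big(Cc_0-1+\frac C{\log(1/c_0)}\Big)\Lambda ,
\]
which proves the claim.

\emph{Step 2: the Cauchy transform.} By M.~Riesz's theorem \cite[Chapter 6]{schmudgen}, $\nu$ is determinate, even among measures on $\R$, if the polynomials are dense in $L^2((1+x^2)\nu)$. Let $\psi$ be orthogonal to them and put $\sigma=\psi(1+x^2)\nu$, scaled to have total variation at most $1$. We must show that $F(z)=\int\frac{\sigma(dx)}{x-z}$ vanishes identically. Put $R=e^N$, with $N$ large. By \eqref{eq:d3}, $\epsilon R^{1/2-\kappa}\to\infty$.

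For $\Re w>0$ the point $z=-(1+w)^2$ is at distance at least $1$ from $[0,\infty)$. Hence $q(w)=-\log|F(z)|$ is non-negative, and it is superharmonic unless $F\equiv0$. Comparison with the Green function of the half-plane shows that
\begin{equation}\label{eq:green}
q\ge M\text{ on }\Big\{|w-r|\le\frac r{10}\Big\}\implies q(w)\ge\frac M4\log\Big|\frac{w+r}{w-r}\Big|\ge\frac{M\Re w}{8r}\quad\text{for }|w|\le\frac r2 .
\end{equation}
The moments of $\sigma$ vanish, so $F(z)=z^{-n}\int\frac{x^n\sigma(dx)}{x-z}$ for all $n$. Write $y=4N+3=K'(u)$ and choose $n$ with $u-2<2n+2\le u$. If $|z|\ge e^y$ and $\dist(z,[0,\infty))\ge1$, the Cauchy-Schwarz inequality and \eqref{eq:d1} give
\[
\log|F(z)|\le C_\nu+\tfrac12K(2n+2)-ny\le C_\nu-\tfrac12K_*(y)+2y\le-\epsilon R^2/3 .
\]
By \eqref{eq:green} with $r=10R^2$, we get $\log|F|\le-c\epsilon R$ on the arc $\mathcal A=\{|z|=R^2,\ \Re z\le R^2/2\}$.

\emph{Step 3: crossing the gaps.} Let $\Gamma$ be the image under $\exp$ of the set in \eqref{eq:d2}. Then $|\sigma|(\Gamma)\le C_\nu R^2e^{-R/2}\le e^{-R/3}$. Let $F_1$ be the Cauchy transform of the restriction of $\sigma$ to the complement of $\Gamma$. On $\mathcal A$ we have $\log|F_1|\le-M$ with $M=c\epsilon R$. The closure of
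\[
\Omega=\{2R<|z|<R^2\}\setminus\bigcup_j\Delta_j
\]
is at distance at least $\rho$ from $[0,\infty)\setminus\Gamma$, so $|\rho F_1|\le1$ there. By Step 1, the harmonic function
\[
B(z)=R^{-2\kappa}\big(b(z)-C_1(2R)^\kappa\big)-2C_1R^{-2}(\Re z+2R)
\]
is at most $3C_1$ on $\mathcal A$ and at most $0$ on the rest of $\partial\Omega$. By the maximum principle, $\log|\rho F_1|\le-MB/(3C_1)$ in $\Omega$.

By \eqref{eq:b} there is an absolute $A\ge4$ such that $B(z)\ge R^{-\kappa}$ whenever $AR\le|z|<R^2$ and $\Re z\le-2R$. Since $\log(1/\rho)\le R^{1/2}=o(\epsilon R^{1-\kappa})$, for such $z$ both $\log|F_1(z)|$ and $\log|F(z)|$ are at most $-c\epsilon R^{1-\kappa}$. Now \eqref{eq:green} with $r=2\sqrt{AR}$ gives $q(w)\ge c\epsilon R^{1/2-\kappa}\Re w$ for each fixed $w$. Letting $N\to\infty$ shows that $F\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:krein}}\label{sec:pf-krein}

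We may assume that $\ell=1$ on $[0,1]$. Let $p$ satisfy \eqref{eq:norm} and put $w_k=W(k+1)+k+2$. Let $E$ be the set
\[
\bigcup_{k\ge0}\{s\in[k,k+1]:|p(e^s)|\le e^{w_k}\}
\]
with its isolated points removed. It is a locally finite union of non-degenerate closed intervals. On $[0,\infty)\setminus E$, apart from a countable set, we have $e^{W(s)}\le\frac12|p(e^s)|e^{-s}$. By \eqref{eq:norm}, every atomless measure bounded by $e^W\mu$ therefore gives mass at most $\frac12$ to $[0,\infty)\setminus E$.

This has two consequences. First, the set $S$ of points outside $E$ at which (i) holds has Lebesgue measure at most $\frac12$. Second, each $Q$ in (ii) has $Q(E)\ge\frac12$, so conditioning it on $E$ multiplies $\mathcal E$ by at most $4$. Thus Proposition \ref{prop:hm} applies with $\min(1,4\ell+\mathbf 1_S)$ in place of $\ell$.

Let $\omega_k$ be the probability that planar Brownian motion started at $0$ reaches $\{|z|=e^k\}$ no later than it hits $e^E$. Segments are regular for the Dirichlet problem, so Proposition \ref{prop:hm} gives $\omega_k\le C\exp(-k/2+C\int_0^k\ell)$. If the integral in \eqref{eq:krein} converges, then $\sum_kw_k\omega_k$ is bounded independently of $p$. In particular $n\omega_n\to0$. Stop the motion when it hits $e^E\cup\{|z|=e^n\}$. Since $\log^+|p|$ is subharmonic,
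\[
\log^+|p(0)|\le\sum_{k<n}w_k\omega_k+\omega_n\max_{|z|=e^n}\log^+|p(z)| .
\]
The maximum is $O(n)$ for fixed $p$. Let $n\to\infty$ and apply Lemma \ref{lem:dual}.\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pf-main}

We apply Theorem \ref{thm:krein} with $W(y)=K_*(y)+y^++1$. Let $y=K'(u)$ be large.

Suppose that $u\in\B$. Let $d=2\eta(u)$ and let $Q$ be $P_u$ conditioned on $[y-d,y+d]$. Chebyshev's inequality and \eqref{eq:esscher} give $Q\le\frac43P_u\le e^W\mu$. By \eqref{eq:kernel}, $\mathcal E(Q,d)\le C\eta(u)I(u)$. We set $\ell(y)=\min(1,C\eta(u)I(u))$.

Suppose that $u\notin\B$. By Fourier inversion, the standardized $P_u$ has a continuous density, which on $[-1,1]$ is at least $(2\pi e)^{-1/2}-(2\pi)^{-1}>0.08$. Since $P_u((-\infty,0])\le e^{-K(u)}\to0$, this forces $\eta(u)\le2y$. So $\mu$ has a continuous density, whose value at $y$ is at least $0.04\,e^{-K_*(y)}/y\ge e^{-W(y)}$. We set $\ell(y)=0$.

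With $\ell=1$ on an initial interval, we obtain $\int_0^{K'(u)}\ell\le C_\nu+C\D(u)$. Since $W(y)+y=O(K_*(y))$, the substitution $y=K'(u)$ in \eqref{eq:krein} proves (1).

The equivalences in (2) follow from (1), Lemma \ref{lem:equiv} and Carleman's criterion. Clearly \eqref{eq:T} makes $\D$ bounded. Now assume (a) and (b), and let $s=G''(u)^{-1/2}$. By \cite[Lemma 3.1]{pv1}, $s=o(u)$. Since $K-G\to0$, Taylor's formula gives
\[
K(u+ws)-K(u)-wsG'(u)\to w^2/2,\qquad w\in\R .
\]
So an affine image of $P_u$ converges, with all its moments, to the standard normal law. Hence $\varphi_u(\xi)\to e^{-\xi^2/2}$ pointwise, and by (b) in $L^1$, as in \cite[Proposition 3.1]{pv1}. Thus $\B$ is bounded, and so is $\D$. Finally, $K_*-G_*$ is bounded near infinity, and the computation by Tonelli's theorem in Lemma \ref{lem:equiv} applies equally to $G$. So $G$ may replace $K$.

Under the hypothesis of (3) there is $\epsilon>0$ with $K(u)\ge(2+\epsilon)u\log u$ for large $u$. Hence
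\begin{equation}\label{eq:Kstar}
K_*(y)=O\big(e^{y/(2+\epsilon)}\big),
\end{equation}
and (1) applies.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:pf-sharp}

\subsubsection*{Construction}
Choose integers $N_k$ with $N_1\ge100$ and $N_{k+1}\ge100N_k$, such that $\lambda(u)\ge k^4$ for $u\ge N_k-3$. The parameters for the two measures are
\begin{align*}
&\text{(1)}\quad s_k=k/N_k,&&\delta_k=s_k,&&\rho_k=c_0\delta_k;\\
&\text{(2)}\quad s_k=2^{-k}/N_k,&&\delta_k=s_k/k,&&\rho_k=\delta_k\exp(-k^22^k).
\end{align*}
Let $s=s_k$ on $[N_k-2,2N_k+3]$, let $s=ke^{-N_k}$ on $[4N_k,4N_k+1]$, and let $s(j)=(j+2)^{-2}$ at all other integers $j\ge0$. Interpolate linearly, and put $s=\frac14$ on $(-\infty,0]$. Then $0<s\le\frac14$ and $|s'|\le\frac14$, and both $s$ and $s'$ tend to $0$ at $+\infty$. Define $V$ by $V''=s^{-2}$ and $V(0)=V'(0)=0$.

Fix a smooth probability density $\beta$ supported in $[-1,1]$. Take smooth unimodal cutoffs $\zeta_k$, equal to $1$ on $[N_k,2N_k+1]$ and supported in $[N_k-1,2N_k+2]$, with values in $[0,1]$ and uniformly bounded first and second derivatives. Put
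\[
\beta_k(y)=\frac{\delta_k}{\rho_k}\sum_{j\in\Z}\beta\Big(\frac{y-j\delta_k}{\rho_k}\Big),\qquad\chi=1+\sum_k\zeta_k(\beta_k-1)\ge0 .
\]
Let $\mu$ be the probability measure proportional to $\chi e^{-V}dy$, and let $\nu$ be its image under $\exp$. The function $\beta_k-1$ has a primitive bounded by $\delta_k$. So for every interval $J$,
\begin{equation}\label{eq:avg}
\Big|\int_J\zeta_k(\beta_k-1)\Big|\le4\delta_k .
\end{equation}

\subsubsection*{The Esscher transforms}
For $u>0$ define $y_u$ by $V'(y_u)=u$, and put
\[
\bar s=s(y_u),\qquad V_u(y)=V(y)-V(y_u)-u(y-y_u),\qquad\tau(y)=\int_{y_u}^y\frac{dx}{s(x)} .
\]
Then $P_u$ is proportional to $\chi e^{-V_u}dy$. From $|s'|\le\frac14$ we get $e^{-|\tau|/4}\le s/\bar s\le e^{|\tau|/4}$ and $|y-y_u|\le4\bar se^{|\tau|/4}$. Since $dV_u/d\tau=s\int_0^\tau s^{-1}d\tau'$, we also get
\[
4(1-e^{-|\tau|/4})\le|dV_u/d\tau|\le4e^{|\tau|/4},\qquad\text{and so}\qquad V_u\ge4|\tau|-16 .
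\]
By \eqref{eq:avg}, $\frac12|J|\le\int_J\chi\le\frac32|J|$ for every interval $J$ of $\tau$-length $8$. Summing over such intervals gives $\int\chi e^{-V_u}dy\asymp\bar s$ and $\int(y-y_u)^2P_u(dy)\le C\bar s^2$. Moreover, the sets $\{0\le\tau\le8\}$ and $\{16\le\tau\le24\}$ each have $P_u$-mass at least $c$, and they are at distance at least $c\bar s$. Therefore
\begin{equation}\label{eq:ex}
\eta(u)\asymp s(y_u),\qquad K'(u)=y_u+O(1),\qquad K_*(y_u)\ge uy_u-K(u)\ge V(y_u)-C .
\end{equation}

\subsubsection*{The Carleman series and determinacy}
Since $du=s(y_u)^{-2}dy_u$, Lemma \ref{lem:equiv} and \eqref{eq:ex} reduce the convergence of the Carleman series to that of $\int^\infty s^{-2}e^{-y/2}dy$. The interval $[4N_k-1,4N_k+2]$ contributes $O(k^{-2})$, and elsewhere $s^{-2}\le C(1+y)^4$. So the series converges.

On the other hand, $V(4N_k+3)\ge2k^{-2}e^{2N_k}$. Take $N=N_k$, $\epsilon=k^{-2}$, $\delta=\delta_k$ and $\rho=\rho_k$, with $k$ large. Then \eqref{eq:d1} follows from \eqref{eq:ex}, and the set in \eqref{eq:d2} is $\mu$-null. Also \eqref{eq:d3} holds, because $k\le\Lambda N\le Ck$. By Proposition \ref{prop:det}, both measures are determinate.

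\subsubsection*{The first measure}
Here $|\chi^{(j)}|\le Cs^{-j}$ for $j\le2$. Hence $|(\chi e^{-V_u})''|\le Cs^{-2}e^{-3|\tau|}$, and the integral of this function is at most $C/\bar s$. So the second derivative of the standardized density of $P_u$ is bounded in $L^1$. This gives $|\varphi_u(\xi)|\le\min(1,C\xi^{-2})$, so (b) holds and $I$ is bounded. For $q>3$, the integral $\int^\infty\eta^qI\,du$ converges because $\int^\infty s^{q-2}dy$ does, as $\sum N_ks_k^{q-2}<\infty$.

\subsubsection*{The second measure}
The standardized density of $P_u$ is at most $C\sup\chi e^{-4|\tau|}$. On the support of $\zeta_k$ we have $\chi\le C\exp(k^22^k)$. If $y_u\notin[N_k-2,2N_k+3]$, then $|\tau|\ge1/s_k\ge k^22^k$ on that support. Plancherel's theorem and \eqref{eq:Ilog} now give $I(u)\le Ck^22^k$ if $y_u\in[N_k-2,2N_k+3]$, and $I(u)\le C$ if $y_u$ is in none of these intervals. For $0\le q<1$ it follows that
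\[
\int_1^\infty\eta^3I^q\,du\le C+C\sum_k2^{-k}(k^22^k)^q<\infty .
\]

To check (a), put $y=y_u+\bar sx$ and let $u\to\infty$. Since $s'\to0$, we have $V_u\to x^2/2$ locally uniformly in $x$. Since $\delta_k/s_k\to0$, \eqref{eq:avg} shows that $\chi\,dx\to dx$ vaguely. Fix $w\in\R$. By convexity, $V_u/2\ge|wx|$ for all large $|x|$ and $u$. The estimates above show that the measures $\chi e^{-V_u/2}dx$ have uniformly small tails. Hence the Laplace transforms of $x$ under $P_u$ converge to $e^{w^2/2}$ on $\R$, and therefore locally uniformly on $\mathbb C$. Taking two logarithmic derivatives gives $K''(u+w/\bar s)\sim\bar s^2$, locally uniformly in $w\in\R$. So (a) holds with $G=K$.

\subsubsection*{The remainder}
For both measures, the values of $u$ with $y_u\in[N_k-3,2N_k+4]$ contribute $O(k^2)$ to $\int\eta^3I\,du$, and all other values contribute $O(1)$ in total. Since $y_u\le u$,
\[
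\D(u)\le C+C\sum_{k:\,N_k-3\le u}k^2=o(\lambda(u)).
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:levy}}\label{sec:pf-levy}

We first specialize Theorem \ref{thm:krein} to infinitely divisible laws.

\begin{proposition}\label{prop:ID}
Suppose that $\mu$ is infinitely divisible, with no Gaussian part and no positive jumps, and that $K'\to\infty$. Define $H$ by $H(K'(u))=\int_1^uK''(w)^2dw$. If
\[
\int^\infty K_*(y)\,e^{-\frac y2+\cc H(y)}dy<\infty,
\]
then $\nu$ is moment indeterminate.
\end{proposition}

\begin{proof}
Let $\Pi$ be the L\'evy measure of $\mu$, reflected onto $(0,\infty)$. Then $P_u$ is infinitely divisible with reflected L\'evy measure $e^{-ur}\Pi(dr)$, and $\eta^2(u)=\int r^2e^{-ur}\Pi(dr)$ decreases to $0$. Let $\delta=-K'''/K''$. This function is non-increasing, because $K''$ is log-convex. It tends to $0$, because $\int^\infty\delta\,dK'<\infty$. Let $u$ be large and $y=K'(u)$.

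The L\'evy-Khintchine formula gives $|\log\varphi_u(\xi)+\xi^2/2|\le\delta|\xi|^3/(6\eta)$. Esseen's smoothing inequality \cite[Chapter V]{petrov}, used on $|\xi|\le\eta/\delta$, shows that the standardized distribution function of $P_u$ is within $C\delta/\eta$ of the normal one. Put $d=A\delta(u)+e^{-y}\le1$, with $A$ a large absolute constant. Then
\[
P_u([y-d,y+d])\ge c\min(1,d/\eta).
\]
This follows from the normal approximation if $d\le2\eta$, and from Chebyshev's inequality otherwise. Let $Q$ be $P_u$ conditioned on this interval. Then $Q\le C\max(1,\eta/d)P_u\le e^W\mu$, where $W(s)=K_*(s)+2s^+$.

To bound $\mathcal E(Q,d)$ we use the concentration inequality of Le Cam and Esseen for infinitely divisible laws \cite[Chapter III]{petrov}:
\[
m(h):=\sup_aP_u([a-h,a+h])\le C\Big(\int\min(1,r^2/h^2)\,e^{-ur}\Pi(dr)\Big)^{-1/2}.
\]
For $w\ge u$ the probability measure $\eta^{-2}(w)r^2e^{-wr}\Pi(dr)$ has mean $\delta(w)$. By Jensen's inequality, the last integral is at least
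\[
\int\frac{r^2e^{-wr}}{(r+h)^2}\,\Pi(dr)\ge\frac{\eta^2(w)}{(\delta(w)+h)^2}.
\]
Substitute $h=e^{-K'(w)}$. We have $\delta\eta=-2\eta'$, and $\int^\infty e^{-K'}dw<\infty$ by Lemma \ref{lem:equiv}. So, for large $u$,
\[
\int_0^{e^{-y}}m(h)\frac{dh}h\le C\int_u^\infty\big(\delta(w)+e^{-K'(w)}\big)\eta(w)\,dw\le C\eta(u).
\]
Writing $\log(6d/|x|)=\int_{|x|}^{6d}dh/h$ and splitting at $h=e^{-y}$, we obtain
\[
\mathcal E(Q,d)\le d\log(6de^y)+C\eta\max(d,\eta)\le C(\delta y+ye^{-y}+\eta^2).
\]
Let $\ell(y)$ be the minimum of $1$ and the right side, with $\ell=1$ on an initial interval. An integration by parts gives $\int_1^u-K'''K'\,dw\le C_\nu+H(y)$. Hence $\int_0^y\ell\le C_\nu+CH(y)$, and Theorem \ref{thm:krein} applies.
\end{proof}

\subsubsection*{Proof of (1) and (2)}
Let $\nu$ be the law of $e^{Y_t}$ or of $e^{tY_1}$, so that $K(u)=t\Psi(u)$ or $K(u)=\Psi(tu)$. The case of bounded support is trivial. In both cases $\liminf K(u)/(u\log u)=t\gamma$. By Lemma \ref{lem:equiv}, the Carleman series converges if and only if $\int^\infty e^{-t\Psi'/2}du<\infty$. If it converges, then $ue^{-K'(u)/2}\to0$ by monotonicity, and so $t\gamma\ge2$. Thus $\nu$ is determinate for $t<\T$.

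Suppose that $Y$ has no Gaussian part and no positive jumps. Then $K''\to0$, so $H(y)=o(y)$. For $t>\T$ the bound \eqref{eq:Kstar} holds, and Proposition \ref{prop:ID} gives indeterminacy. If $\int^\infty\Psi''(u)^2du<\infty$ then $H$ is bounded, and Proposition \ref{prop:ID} with Lemma \ref{lem:equiv} gives (2).

In the remaining cases $\Psi''$ is bounded below, so $\T=0$ and (2) is vacuous. By \cite[Lemma 2.2 and Remark 2.3]{bd}, the product of an indeterminate variable and an independent positive variable with all moments is indeterminate. A Gaussian part provides a log-normal factor. So it remains to treat $e^Z$, where $Z$ is compound Poisson with jumps in some $[a,b]\subset(0,\infty)$.

A random walk with steps in $[a,b]$ visits $J_j=[2jb,(2j+1)b]$ within $2jb/a+1$ steps. Hence $\mathbb P(Z\in J_j)\ge\exp(-C_\nu j\log(j+1))$ for $j\ge1$. If $p$ satisfies \eqref{eq:norm} for the law of $e^Z$, there are therefore points $x_j\in e^{J_j}$ with $|p(x_j)|\le\exp(C_\nu j\log(j+1))$. We have $x_j/x_i\ge e^{(j-i)b}$ for $j>i$. Lagrange interpolation at $n>\deg p$ nodes gives
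\[
|p(0)|\le\sum_{j\le n}|p(x_j)|\prod_{i\le n,\ i\ne j}\Big|1-\frac{x_j}{x_i}\Big|^{-1}\le C_\nu\sum_{j\ge1}e^{C_\nu j\log(j+1)-bj(j-1)/2}<\infty,
\]
and Lemma \ref{lem:dual} applies.

\subsubsection*{Proof of (3)}
We use a lacunary L\'evy measure, in the spirit of Orey \cite{orey}. Let $\alpha=c_0/40$, $N_0=0$ and $a_1=\frac12$, and define recursively
\[
N_k=\lceil2^k/a_k\rceil,\qquad a_{k+1}=\exp(\alpha2^k-2N_k).
\]
Then $N_k\ge2^{k+1}$, $a_{k+1}\le e^{-N_k}\le a_k/4$ and $N_{k+1}\ge2N_k$. Put $L_k=4(N_k-N_{k-1})\in[2N_k,4N_k]$. Let $r_k$ be the integer power of $2$ for which $v_k:=L_kr_k\in[a_k,2a_k)$. Then $r_k$ decreases, and
\[
r_k\le v_k\le1,\qquad\sum_{j>k}v_j\le2v_{k+1},\qquad2^k\le v_kN_k\le2^{k+2}.
\]
Let $Y_1=\sum_kZ_k$, where $Z_k=L_k-r_k\pi_k$ and the $\pi_k$ are independent Poisson variables with means $L_k/r_k$. Thus $K=\Psi=\sum_k\psi_k$, where
\[
\psi_k(u)=\frac{L_k}{r_k}\big(e^{-r_ku}-1+r_ku\big),\qquad\psi_k''(u)=v_ke^{-r_ku}.
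\]
For $q\ge2$ we have
\begin{equation}\label{eq:Lq}
\int_0^\infty\psi_k''(u)^qdu=v_k^{q-1}L_k/q\le2^{k+4}v_k^{q-2}.
\end{equation}
Since $v_{k+1}\le2\exp(-2^{k+1})$, it follows that $\Psi''\in L^q(0,\infty)$ for all $q>2$.

We apply Proposition \ref{prop:det} with $N=N_k$, $\epsilon=e^{-\alpha2^k}\ge e^{-N/4}$, $\delta=r_k$ and $\rho=e^{-N/4}$, for large $k$. Note that $\frac12\epsilon e^{2N}\le1/v_{k+1}\le\epsilon e^{2N}$. From $K(u)\le4Nu+v_{k+1}u^2$ we get $K_*(4N+3)\ge9/(4v_{k+1})$, which gives \eqref{eq:d1}.

Next, $\sum_{j\le k}Z_j$ takes its values in $\delta\Z$. The rest, $Z'=\sum_{j>k}Z_j$, satisfies $\log\E[e^{uZ'}]\le2v_{k+1}u^2$ for $|u|\le1/r_{k+1}$. Chernoff's bound with $u=\pm\rho/(4v_{k+1})$ gives
\[
\mathbb P(|Z'|>\rho)\le2\exp\Big(-\frac{\rho^2}{8v_{k+1}}\Big)\le2\exp\big(-e^{5N/4}/16\big),
\]
and \eqref{eq:d2} follows. Finally $N^{-2}\le\delta\le1$, so $N/5\le\log(\delta/\rho)\le N/4$ and $v_k/20\le\Lambda\le v_k/8$. Hence $\epsilon e^{c_0\Lambda N}\ge e^{\alpha2^k}$ and \eqref{eq:d3} holds. So $e^{Y_1}$ is determinate.

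Now define $H_0$ by $H_0(K'(u))=\int_0^uK''(w)^2dw$. We claim that, for some $\theta>0$,
\begin{equation}\label{eq:theta}
\int^\infty K_*(y)\,e^{-\frac y2+\theta H_0(y)}dy<\infty .
\end{equation}
Let $y=4N_k+x=K'(u)$ with $0\le x\le L_{k+1}$. For $j\le k$ and $w>0$ we have $\psi_j(w)\ge L_jw-L_j/r_j$, and $L_j/r_j\le16N_k^3$. With $a=x/L_{k+1}$,
\[
\sup_{w>0}(wx-\psi_{k+1}(w))=\frac{L_{k+1}}{r_{k+1}}\big(a+(1-a)\log(1-a)\big)\le\frac{L_{k+1}}{r_{k+1}}a^2=\frac{x^2}{v_{k+1}} .
\]
Therefore $K_*(y)\le16kN_k^3+x^2/v_{k+1}\le C(1+x^2)\exp(2N_k-\alpha2^k)$.

By \eqref{eq:Lq}, the squared $L^2$ norm of $\sum_{j\le k}\psi_j''$ is at most $C2^k$. The function $\sum_{j>k}\psi_j''$ is at most $2v_{k+1}$, and its integral over $[0,u]$ is at most $y$. Hence $H_0(y)\le C2^k+4v_{k+1}y\le C(2^k+x)$. For small $\theta$, the interval $[4N_k,4N_{k+1}]$ thus contributes at most $C\exp(-\alpha2^{k-1})$ to \eqref{eq:theta}, which proves the claim. By Lemma \ref{lem:equiv} the Carleman series converges, so $\T\le1$. As $e^{Y_1}$ is determinate, (1) gives $\T=1$.\qed

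\subsection{Proofs of Corollaries \ref{cor:lin} and \ref{cor:BU}}\label{sec:pf-cor}

The first assertion of Corollary \ref{cor:lin} is Theorem \ref{thm:levy}(1). For the second, let $K$ be the exponent just constructed. For $\lambda>0$, the function $K_\lambda(u)=K(\lambda u)/\lambda$ is again the exponent of a spectrally negative process without Gaussian part. Call the corresponding law on $(0,\infty)$ $\nu_\lambda$. The Legendre transform of $K_\lambda$ is $K_*/\lambda$, and its function $H$ is at most $\lambda H_0$. By \eqref{eq:theta} and Proposition \ref{prop:ID}, $\nu_\lambda$ is indeterminate for $\lambda\le\theta/\cc$, while $\nu_1$ is determinate.

Given $t\ne1$, there is therefore $j\in\Z$ such that exactly one of $\nu_{t^j}$ and $\nu_{t^{j+1}}$ is determinate. Take $\Psi=K_{t^j}/t$. Then $t\Psi=K_{t^j}$ and $\Psi(tu)=K_{t^{j+1}}(u)$, so these two measures are the laws of $e^{Y_t}$ and $e^{tY_1}$.

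For Corollary \ref{cor:BU}, both $\Psi''$ and $\phi(u)/u$ are non-increasing. Hence, for $n\ge1$,
\[
\Psi''(n+1)\le\Psi(n+1)-2\Psi(n)+\Psi(n-1)=\log\frac{\phi(n+1)}{\phi(n)}\le\frac1n ,
\]
and Theorem \ref{thm:levy}(2) applies. Since $\Psi'(n-1)\le\log\phi(n)\le\Psi'(n)$ for $n\ge2$, the integral there diverges exactly when $\sum^\infty\phi(n)^{-t/2}$ does.\qed

\end{document}
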